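\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\Delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\supp}{supp}

\title[Triples of mixed volume at most four]{A computer-free classification of triples of lattice polytopes of mixed volume at most four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Averkov, Borger and Soprunov classified the triples of lattice polytopes in $\R^3$ of normalized mixed volume at most $4$ by a computer enumeration. We prove their classification by hand, including the triples with two-dimensional members. If one member is a polygon over which another has width one, the triple can be read off from a pair of polygons. Otherwise, apart from a few immediate cases, one member is a unimodular simplex and the mixed volume is given by explicit formulas. The $1+7+21+92$ maximal irreducible triples fall into twelve families.
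\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem and earlier results}
A generic system of $d$ Laurent polynomials with Newton polytopes $P_1,\dots,P_d$ has $V(P_1,\dots,P_d)$ solutions in the complex torus, where $V$ is the normalized mixed volume \cite{Ber75}. By work of Esterov \cite{Est19}, the tuples with $V\le4$ determine which generic systems are solvable by radicals. Esterov and Gusev found all tuples with $V=1$ \cite{EG15} and all planar pairs with $V\le 4$ \cite{EG16}. Averkov, Borger and Soprunov \cite{ABS21} settled the case $d=3$. Their proof, the only one we know of, is a recursive computer search through subpolytopes and bounding boxes, with normal forms to detect repetitions.

Triples are \emph{equivalent} if they differ by a common unimodular map, separate lattice translations and a permutation. A triple is \emph{irreducible} if its members have dimension at least $2$ and any two have a three-dimensional sum. An irreducible triple is \emph{maximal} if enlarging any member to a bigger lattice polytope increases the mixed volume.

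\subsection{Our contribution}
We prove the following two theorems, which are Theorems 1.5 and 1.7 of \cite{ABS21}, without a computer.

\begin{thm}\label{T:main}
Let $(P_1,P_2,P_3)$ be a triple of lattice polytopes in $\R^3$ of mixed volume $m\in\{1,2,3,4\}$. Up to equivalence, one of the following holds, with $m=m_1m_2$.
\begin{enumerate}
\item $P_3=\{0\}^2\times[0,m_1]$, and the projections of $P_1,P_2$ to $\R^2$ have mixed area $m_2$.
\item $P_1,P_2\subset\R^2\times\{0\}$ have mixed area $m_2$, and $P_3$ projects onto $[0,m_1]$ on the third axis.
\item $P_i\subseteq Q_i$ for a triple $(Q_1,Q_2,Q_3)$ listed for $m$ in Appendix~\ref{A}.
\end{enumerate}
The planar pair in (1) and (2) lies in a pair listed for $m_2$ in Appendix~\ref{B}, or consists of a segment of length $k$ and a polytope of width $m_2/k$ across it. Conversely, the triples in (1), in (2) and in Appendix~\ref{A} have mixed volume $m$.
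\end{thm}

The wording differs from \cite{ABS21} in two small points. We mention the planar pairs containing a segment, and the converse allows for the fact that a triple inside a listed one may have smaller mixed volume.

\begin{thm}\label{T:count}
Appendix~\ref{A} contains exactly one triple from each equivalence class of maximal triples with $m\le4$, and no other triple. For $m=1,2,3,4$ there are $1,7,21,92$ classes, of which $1,4,10,30$ consist of three-dimensional polytopes.
\end{thm}

So our list describes the same classes as the list in \cite{ABS21}. The counts agree; we have not matched the two lists entry by entry. The proof is still a case analysis, but its longest list of candidates has $17$ entries. Besides textbook facts, it uses the known lists of single polytopes of small volume and the equality case of Minkowski's quadratic inequality.

Several ideas are borrowed. The use of the Aleksandrov--Fenchel inequality to find a small pair, and of the mixed area measure to recover the third polytope, comes from \cite{ABS21} and, in the plane, from \cite{EG16}. The polygon $Q_0$ of Section~\ref{S:thin} is a mixed fiber polytope \cite{McM04,EK08}. The functions $\psi_u$ below form a divisorial polytope \cite{IS11}. Lawrence prisms are from \cite{BN07}, and tuples projecting onto a common unimodular simplex are studied in \cite{BB20}. The tents of Section~\ref{S:rest} are the exceptional classes of toric blow-ups.

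\section{Basic notions and background results}

\subsection{Notation}
Lengths, areas and volumes are normalized to the lattice. We write $XYZ$ for $V(X,Y,Z)$, and $V(X,Y)$ for a mixed area. We say $X$ \emph{fits} in $Y$ if $Y$ contains a lattice translate of $X$. A \emph{polygon} has dimension two, and width \emph{over} a polygon is measured with its primitive normal. We identify $\R^2$ with $\R^2\times\{0\}$ and put
\[
I=[0,e_1],\quad J=[0,e_2],\quad \D=\conv(0,e_1,e_2),\quad \square=I+J,\quad T_{ab}=\conv(0,ae_1,e_2,e_2+be_1).
\]
For planar $X,Y$ let $X*_wY=\conv(X\times\{0\}\cup Y\times\{w\})$ and $X*Y=X*_1Y$. The \emph{Lawrence prisms} are $L_{abc}=T_{ab}*cI$, and $\D_3=L_{100}$.

There are $1,3,6,17$ three-dimensional lattice polytopes of volume $1,2,3,4$ \cite{EG16,HT20}. Those of volume $2$ and $3$ are Lawrence prisms and
\[
E=\conv(0,e_1,e_2,(1,1,2)),\quad E'=I*[0,(1,3)],\quad K=\conv(\D_3,(1,1,1)),\quad G*0,
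\]
where $G=\conv(e_1,e_2,-e_1-e_2)$. Here $E$ has volume $2$ and the other three have volume $3$.

\subsection{Mixed volumes and mixed area measures}
We refer to \cite[Chapters 5 and 7]{Sch14}. Let $h_X$ be the support function of $X$ and $X^u$ its face in direction $u$. For primitive $u$ put $S_{XY}(u)=V(X^u,Y^u)$. The \emph{slack} of a point $p$ at $u$, relative to $Z$, is $h_Z(u)-\la u,p\ra$. For every $p$,
\begin{equation}\label{slack}
XYZ=\sum_u S_{XY}(u)\,\bigl(h_Z(u)-\la u,p\ra\bigr).
\end{equation}
The measure $S_{XY}$ is supported on the \emph{skeleton} $\{u:\dim X^u\ge1\}$ of $X$. Minkowski's inequalities, the low-dimensional cases of Aleksandrov--Fenchel, are
\begin{equation}\label{AF}
V(X,Y)^2\ge\area X\cdot\area Y,\qquad (XYZ)^2\ge XYY\cdot XZZ.
\end{equation}
For polygons the first is strict unless they are homothetic. If $XYY=XYZ=XZZ>0$, then $S_{XY}=S_{XZ}$ \cite[Theorem 7.4.2]{Sch14}. If in addition $\dim X=3$, then $h_Y-h_Z$ agrees with a linear function on the skeleton of $X$ \cite[Theorem 2.2]{SvH22}.

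\subsection{Mixed volumes with a polygon}\label{S:psi}
Let $A\subset\R^2$ have primitive edge normals $u$ and edge lengths $\ell_u$. The \emph{$A$-hull} of a planar set $X$ is the convex hull of the lattice points $p$ with $\la u,p\ra\le h_X(u)$ for all these $u$.

Let $X\subset\R^3$ be a lattice polytope with heights $[0,w_X]$, so that $AAX=w_X\area A$. Let $\psi^X_u(z)$ be the support function at $u$ of its slice at height $z$. This function is concave, and its graph has lattice vertices. Put $s_X=\sum_u\ell_u\psi^X_u$, the mixed area of $A$ with the slice.

Looking at faces, $S_{AX}$ has mass $s_X(0)$ at $-e_3$ and mass $s_X(w_X)$ at $e_3$. Its other masses are $\ell_u\lambda$ at the (possibly non-integral) vector $(u,-\sigma)$, one for each piece of $\psi^X_u$ of slope $\sigma$ and length $\lambda$. Since
$2h_Y(u,-\sigma)=\psi^Y_u(0)+\psi^Y_u(w_Y)-\sigma w_Y+\int|(\psi^Y_u)'-\sigma|$, formula \eqref{slack} gives
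\begin{equation}\label{poly}
2\,AXY=w_Y\bigl(s_X(0)+s_X(w_X)\bigr)+w_X\bigl(s_Y(0)+s_Y(w_Y)\bigr)+\sum_u\ell_u\iint\bigl|(\psi^X_u)'(z)-(\psi^Y_u)'(t)\bigr|\,dz\,dt.
\end{equation}
Similarly, $h_X(u,-\psi_u'(z))=\psi_u(z)-z\psi_u'(z)$ gives $AXX=2\int s_X$.

\section{Maximal triples}

If $(A,B,C)$ is irreducible, then $ABX>0$ for every segment $X$, so $\supp S_{AB}$ positively spans $\R^3$. By \eqref{slack}, the enlargements of $C$ that keep the mixed volume are therefore bounded. Hence every irreducible triple lies in a maximal one of the same mixed volume.

From here to the end of Section~\ref{S:rest}, $(A,B,C)$ is maximal and $ABC=m\le4$. We use maximality in two forms, for every ordering of the triple.
\begin{itemize}
\item[(M1)] $C$ contains every lattice point with nonnegative slacks on $\supp S_{AB}$, in particular every one with nonnegative slacks on the skeleton of $A$.
\item[(M2)] If $A$ fits properly in $A'$, then $A'BC>m$.
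\end{itemize}
Call the triple \emph{thin} if one member is a polygon over which another has width one.

\begin{lem}\label{L:sat}
If $A$ and $B$ fit in a lattice polytope $P$ and $AAB=ABB=\Vol P$, then $A$ and $B$ are translates of $P$.
\end{lem}
\begin{proof}
By monotonicity $ABB=ABP=APP=AAP=PPP$. So $S_{AB}=S_{AP}=S_{PP}$, and $PPC=m$.
\end{proof}

\begin{lem}\label{L:eq}
Suppose the triple is not thin. Then, up to translations:
\begin{enumerate}
\item if $AAA=AAB=ABB\le3$, then $B=A$;
\item if $ABB=ACC=m$ and $AAB\le m+1$, then $B=C$ or the triple is (N4).
\end{enumerate}
\end{lem}
\begin{proof}
Let $\dim A=3$. By \eqref{AF}, $\Vol A\le6$. On the skeleton of $A$, the function $h_B-h_A$ in (1), or $h_B-h_C$ in (2), equals $\la t,\cdot\ra$. If $t\in\Z^3$, both claims follow from (M1).

Suppose $t\notin\Z^3$. Then the lattices $e^\perp\cap\Z^3$, for the primitive edge vectors $e$ of $A$, do not generate $\Z^3$. So all $e$ lie in a lattice $\Lambda=\Z v+\ell\Z^3$ of index $\ell^2$, with $\ell$ prime. As $\ell^2$ divides $\Vol A$, we get $\ell=2$, and $A$ is a unimodular simplex for $\Lambda$. Its edges are then the primitive vectors $e$. But $|\Lambda/2\Z^3|=2$, so two vertices are congruent modulo $2$, a contradiction.

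Now let $A$ be a polygon in (2). Since $w_B\ge2$, it is $\D$, $T_{20}$ or $\square$. From $S_{AB}=S_{AC}$ we see that the $\psi^C_u-\psi^B_u$ are integer constants $c_u$ with $\sum\ell_uc_u=0$. Translate so that $c_{-e_1}=c_{-e_2}=0$. If all $c_u$ vanish, then $B=C$ by (M1).

Otherwise $A=\square$, $w_B=2$ and, say, $c_{e_1}=-c_{e_2}\ge1$. Then $2\int s_B=2\int s_C\le4$ forces the slices of $C$ to be translates of $I$, and those of $B$ translates of $J$. So $C=I+X$ and $B=J+X$ with $X=[0,(\alpha,\beta,2)]$. Both $\alpha$ and $\beta$ are odd because the triple is not thin.
\end{proof}

\section{Thin triples}\label{S:thin}

\begin{prop}\label{P:thin}
Every thin maximal triple with $m\le4$ is one of (W1)--(W6).
\end{prop}

\subsection{Reduction to the plane}
Let $A\subset\R^2$, and let $B=B_0*B_1$ have width one. Let $C$ have heights $[0,w]$, and let $C_k$ be the convex hull of its lattice points at height $k$. Among all such labelings take $A$ of least area, preferring $\square$ to $T_{20}$, and then take $w$ least. Put
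\[
Q_0=\conv\bigcup_k\bigl(C_k+kB_0+(w-k)B_1\bigr).
\]
By Section~\ref{S:psi}, every $A'\subset\R^2$ satisfies
\[
A'BC=wV(A',B_1)+\sum_u\ell'_u\max_k\bigl(h_{C_k}(u)+kh_{B_0}(u)-kh_{B_1}(u)\bigr)=V(A',Q_0).
\]
So $Q_0$ is a polygon, by irreducibility. If $Q$ is its $A$-hull, then $(A,Q)$ is a maximal pair of mixed area $m$, and it appears in Appendix~\ref{B} in one of its two orders.

Write $Q\ominus X=\conv\{t\in\Z^2:t+X\subseteq Q\}$. By maximality, $B_0$ and $B_1$ are their own $A$-hulls and
\begin{equation}\label{minus}
C_k=Q\ominus(kB_0+(w-k)B_1);\qquad\text{if } w=1,\text{ also } B_0=Q\ominus C_1,\ B_1=Q\ominus C_0.
\end{equation}
We may reverse the heights, and for $w=1$ we may exchange $B$ and $C$. Call the triple \emph{exact} if $C=C_0*_wC_w$ and $C_0+wB_1=C_w+wB_0$.

\begin{lem}\label{L:ext}
None of the following occurs.
\begin{itemize}
\item[(a)] $B_1$ is a point and $(w+1)B_0$ fits in $Q$.
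\item[(b)] $B_1$ is a point and $B_0$ fits in $A$.
\item[(c)] The triple is exact, $V(B_1,C_w)=0$, and $B_0$ fits in $A+B_1$.
\end{itemize}
\end{lem}
\begin{proof}
In (a) we can add a point to $C$ at height $w+1$. In (b) and (c), shear so that $B_0\subseteq A+B_1$; in (c) this gives $C_0\subseteq wA+C_w$. Adding $e_3$ to $A$ changes $h_A$ only at vectors $(u,s)$ with $s>h_A(u)$. There the face of $B$ lies in its top slice, and in (c) so does the face of $C$. So $S_{BC}(u,s)=0$, contradicting (M1).
\end{proof}

\subsection{Proof of Proposition~\ref{P:thin}}
We go through the pairs $(A,Q)$.

\emph{Case 1: $(\D,m\D)$.} Here $B_i=b_i\D$ with $b_0\ge b_1$, and the triple is exact. We have $1\le wb_0\le m$ and, by irreducibility, $wb_1<m$. For $w=1$ we may assume $b_0+b_1\le m$. Lemma~\ref{L:ext} excludes $b_1=0$ with $b_0=1$ or $(w+1)b_0\le m$, and it excludes $b_1=b_0-1$ with $wb_0=m$. This leaves (W1).

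\emph{Case 2: $(T_{20},2T_{20})$.} The $A$-hulls are $X_k=\conv\{(x,y)\in\Z_{\ge0}^2:x+2y\le k\}$. Write $B_i=X_{b_i}$, with the normalizations of Case 1. If $b_0=1$, then $B$ is a copy of $\D$ or $\square$ over which $A$ has width one, against our choice. Lemma~\ref{L:ext} excludes $(b_0,b_1)=(2,0)$ and $(3,1)$. For $(b_0,b_1,w)=(2,1,2)$ we have $A,B\subset C$ and $\Vol C=4$, against (M2). This leaves (W2).

\emph{Case 3: $(\square,2\square)$.} The $B_i$ are rectangles, and the triple is exact. Write $ij$ for $iI+jJ$. For $w=1$ the $81$ pairs $(B_0,B_1)$ form $17$ orbits under exchanging $e_1$ with $e_2$, the two heights, and $B$ with $C$. (Burnside's count is $(81+6\cdot9+1)/8$.) Of these, $(00,00)$ is reducible, $(10,00)$ and $(11,00)$ fall under (b), and the other $14$ are in (W3). For $w=2$ the irreducible candidates are $(10,00)$, $(11,00)$, $(10,01)$, $(11,10)$ and $(10,10)$. Part (c) excludes the first four.

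\emph{Case 4: $Q=T_{q_0q_1}$ and $A\ne\D$.} Either $A$ is a proper dilate of $Q$, or $A=T_{a_0a_1}$ with $q_0=m-a_1$ and $q_1=m-a_0$. Call a slice \emph{flat} if it lies on a line parallel to $I$. A Minkowski sum inside $Q$ has at most one summand that is not flat. So, up to the symmetries above, there are two possibilities.

(i) $B=b_0I*b_1I$ with $b_0\ge b_1$. Then $C$ has width one over the polygon $B$, and $wb_i\le q_i$. By our choice, $\area A\le\area B\le(\area Q)/w$. So $A=T_{a_0a_1}$, and $A$ has width one over $B$ too. If $w\ge2$, these inequalities give $\area A=2$ and $b_0=b_1=1$, and $B$ would have been the better choice. So $w=1$.

Now $A$ and $B$ play symmetric roles. The lattice points of $C$ form columns parallel to $I$ of lengths $m-a_i-b_j$, a column being absent if this number is negative. If $a_0+b_0>m$, then $C_1=(q_0-b_0)I$, and $B_0=Q\ominus C_1$ is flat only if $b_0<a_0-a_1$. By symmetry also $a_0<b_0-b_1$, which is absurd. So $a_0+b_0\le m$. Since $b_0I$ is its own $A$-hull, $a_1=0$ forces $b_0<a_0$; likewise $b_1=0$ forces $a_0<b_0$. As both areas are at least $2$, either $A=\square$, or $a_0=b_0=2$ and $a_1,b_1\ge1$. This is (W4).

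(ii) $w=1$, $B_1=\beta I$, $C_1=\gamma I$ with $\beta\le\gamma$, and $B_0,C_0$ are not flat. By \eqref{minus}, $B_0+\gamma I=C_0+\beta I=Q$. By (c), $Q$ does not fit in $A+(\beta+\gamma)I$. So $Q=A+\kappa I$ with $\kappa>\beta+\gamma$. This is (W5).

\emph{Case 5: $A=Q$ has lattice width two.} Then $V(A,X)\ge2$ unless $X$ is a point. By (b), neither $B_0$ nor $B_1$ is a point. If $w\ge2$, then $m=s_C(z)+zV(A,B_0)+(w-z)V(A,B_1)+(\text{nonnegative terms})$ forces $s_C=0$, so $C$ is a segment. Hence $w=1$, and $C_0,C_1$ are not points either. So $m=4$, and all four slices have mixed area $2$ with $A$.

If $A=2\D$, all four slices are $\D$. Otherwise they are primitive segments by \eqref{AF}. So $B_0+C_1$ and $B_1+C_0$ are parallelograms or segments of length two in $A$, and they are not the same segment. In the notation of Appendix~\ref{B}, the candidates are
\[
2I,\ 2J,\ D+D'\ \text{ in }G_1;\qquad 2I,\ 2J\ \text{ in }G_2;\qquad 2D,\ \square\ \text{ in }G_3.
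\]
If both sums are $\square$, then $A$ can be enlarged to $2\square$. Part (c) excludes $B=C=D*D'$. Up to symmetry, (W6) remains. \qed

\section{Lawrence triples}\label{S:law}

Call the triple \emph{Lawrence} if $ABX=1$ for two members $A,B$ and some lattice segment $X$.

\begin{prop}\label{P:law}
A maximal Lawrence triple with $m\le4$ that is not thin is in (N1) or (N2).
\end{prop}
\begin{proof}
Let $ABI=1$. The projections of $A$ and $B$ along $I$ have mixed area one. Neither is a segment, since the triple is not thin, so both are the same unimodular triangle. Thus $A$ and $B$ are spanned by columns $A_j,B_j$, $j=0,1,2$.

The measure $S_{AB}$ has mass one at two vectors $u_\pm$ with $\la u_\pm,e_1\ra=\pm1$. Its other masses $n_j$ sit at the edge normals of the triangle, and $n_j$ is the length of $\conv((A_k+B_l)\cup(A_l+B_k))$, where $\{j,k,l\}=\{0,1,2\}$. The faces $A^{u_+},B^{u_+}$ have positive mixed area, so one of these two sums reaches the level $h_A(u_+)+h_B(u_+)$. The same holds for $u_-$. Hence extending all columns to the supporting planes at $u_\pm$ does not change $S_{AB}$. By maximality,
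\[
A=L_{a_0a_1a_2},\qquad B=A+\beta I,\qquad n_j=a_k+a_l+\beta,
\]
where we may assume $\beta\ge0$ and $n_0\le n_1\le n_2$. Note that $n_2\le n_0+n_1$.

The slacks $y_0,y_1,y_2$ of a point of $C$ at the three edge normals have a constant sum $w$. By \eqref{slack} and (M1), $C$ has a column of length $m-\sum n_jy_j$ over $y$ whenever this is nonnegative. No $y_j$ is constant on $C$, as the triple is not thin. Points with $y_0=0$ and with $y_2\ge1$ give
\begin{equation}\label{law}
wn_1\le m,\qquad (w-1)n_0+n_2\le m.
\end{equation}
For $w\ge2$ this leaves the following.
\begin{center}
\begin{tabular}{lll}
$n_0n_1n_2$ & $(A,B)$ & outcome\\ \hline
$011$ & $(\D_3,\D_3)$ & $C=mA$\\
$022$ & $(L_{200},L_{200})$ & $C=2A$\\
$112$ & $(L_{110},L_{110})$ & $C=2A$, or $C=A+(w-1)J$, which has $w=1$ along $J$\\
$111$ & $(L_{000},L_{111})$ & thin\\
$122$ & $(\D_3,L_{211})$ & $B\subset C=2\D_3$, against (M2)\\
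$123$ & $(L_{210},L_{210})$ & $A\subset C$ and $\Vol C=4$, against (M2)\\
$222$ & $(L_{111},L_{111})$, $(L_{000},L_{222})$ & $C=2L_{000}$, so thin or reducible
\end{tabular}
\end{center}

For $w=1$ we can relabel the triple as $(L+\alpha I,L+\beta I,L+\gamma I)$, where $L=L_{ab0}$, $a\ge b$, $0\le\alpha\le\beta\le\gamma$ and $a+b+\alpha+\beta+\gamma=m$. If $\alpha=\gamma$, it is in (N1). If $a=\alpha=0$, then $\beta\ge2$, since the triple is irreducible and not thin. If $b=\beta=0$, then $\gamma<a$, since otherwise the third member can be enlarged to $2L+(\gamma-a)I$. This leaves (N2).
\end{proof}

\section{The remaining triples}\label{S:rest}

\begin{prop}\label{P:rest}
A maximal triple with $m\le4$ that is neither thin nor Lawrence is in (N1) or (N3)--(N6).
\end{prop}

Throughout this section, $ABX\ge2$ for any two members $A,B$ and any lattice segment $X$. Let $p$ be the least of the six numbers $AAB,ABB,AAC,\dots$. By \eqref{AF}, $p\le m$, and if $p=m$ then all six equal $m$. In that case Lemma~\ref{L:eq}(2), applied twice, gives $A=B=C$ or (N4). So assume
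\[
AAB=p<m.
\]

\subsection{Reduction to a unimodular simplex}

\begin{lem}\label{L:simplex}
Either $A$ is a unimodular triangle or tetrahedron, or the triple is $(E,E,2E)$ or (N3).
\end{lem}
\begin{proof}
If $A$ is a polygon, then $2\area A\le p\le3$. Otherwise $\Vol A\le p^2/ABB\le p$. So assume $2\le\Vol A\le p$.

First let $\Vol A=p$. Then $B=A$ by Lemma~\ref{L:eq}(1), and $A$ is not a Lawrence prism. We list the lattice points of $C$ by their slacks at the facet normals of $A$, using \eqref{slack} and (M1). It cannot happen that $C$ is $A$ with one point added, at distance one beyond a unimodular facet and beyond no other facet. Indeed, then $\Vol C=\Vol A+1\le m$, against (M2). Call this outcome $(\dagger)$.

\emph{$A=E$.} The slack vectors have four entries with sum $m$, and two of them differ by a vector whose entries have equal parity. The class of $(3,0,0,0)$ gives $(\dagger)$. The classes of $(4,0,0,0)$ and $(3,1,0,0)$ give $2E$ and (N3).

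\emph{$A=E'$.} The slack vectors $r$ have sum $4$, and their class is $(r_1-r_2,r_3-r_4)$ modulo $3$. Up to symmetry there are three classes. The class $\{2200,1111,0022\}$ is a segment. The class $\{4000,1300,1030,1003,0211\}$ gives $(\dagger)$. The class $\{1021,2110,0202\}$ lies in the plane $r_2+r_3=2$, over which $A$ has width one.

\emph{$A=K$.} Here $C$ is cut out by $x_i\ge0$ and $x_j+x_k-x_i\le h_i$ with $\sum h_i=4$. So $2x_i\le4-h_i$. No $x_i$ is constant on $C$, as the triple is not thin, so $h=(2,1,1)$ or $(2,2,0)$. Then $C$ is $\conv(K,(0,1,1))$ or $\conv(K+e_3,0)$, which is $(\dagger)$.

\emph{$A=G*0$.} The base has mass $3$, so $C$ has width at most one over it, and not zero as the triple is not thin. A top point of $C$ has lateral slacks $1,0,0$. So $C=\conv(G,(1,1))*0$ up to symmetry, which is $(\dagger)$.

Now let $\Vol A=2$ and $p=3$. If $A=E$, the computation above puts $A$ and $B$ in a polytope of volume $3$. As $ABB\ge3$, this contradicts Lemma~\ref{L:sat}. If $A$ is $L_{200}$ or $L_{110}$, apply \eqref{law} to $(A,A,B)$. It shows that $B$ fits in $A+I$ or, for $L_{110}$, in $A+J$. So the triple is Lawrence.
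\end{proof}

\subsection{Two members of equal degree over a simplex}
Let $A$ be $\D$ or $\D_3$. Its skeleton is a union of six unimodular two-dimensional cones; for $\D$ they are spanned by $(u,0)$ and $\pm e_3$. Subdivide repeatedly, replacing $\operatorname{cone}(v,v')$ by $\operatorname{cone}(v,v+v')$ and $\operatorname{cone}(v+v',v')$. Each cone that appears has a \emph{tent} $\tau$, given by $\tau(\alpha v+\beta v')=\min(\alpha,\beta)$ on the cone and by zero elsewhere on the skeleton. For a lattice polytope $X$ put
\[
\mu_\tau(X)=h_X(v)+h_X(v')-h_X(v+v')\in\Z_{\ge0},\qquad [f]_X=\sum_xS_{AX}(x)f(x).
\]
Only finitely many $\mu_\tau(X)$ are nonzero, and $h_X+\sum\mu_\tau(X)\tau$ is linear on each of the six cones. Inside one of them, $h_X$ is a linear function plus $\frac12\sum_xS_{AX}(x)|\det(x,\cdot)|$, because the edges of $A$ have length one. Hence $[\tau]_X=\mu_\tau(X)$.

For $A=\D_3$ it follows that $h_X=(AAX)h_A-\sum\mu_\tau(X)\tau$ on the skeleton, after a lattice translation. So
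\begin{equation}\label{tet}
AXY=AAX\cdot AAY-\sum_\tau\mu_\tau(X)\mu_\tau(Y),\qquad \mu_\tau(B)\le AAB-2.
\end{equation}
For the inequality, note that each tent is at most the tent of its initial cone. For the latter, projecting along a suitable edge $X$ of $A$ gives $\mu_\tau(B)=AAB-ABX$. In particular $p\ge2$.

For $A=\D$ let $r_u$ be the difference between the largest and smallest slopes of $\psi_u=\psi^B_u$, and write $s_k=s_B(k)$. For $w_B\in\{2,3\}$, formula \eqref{poly} gives
\begin{equation}\label{tri}
ABB=w_B(s_0+s_{w_B})+(w_B-1)\sum r_u,\qquad 2m\ge w_C\Bigl(s_0+s_{w_B}+\sum r_u\Bigr).
\end{equation}
By (M1), $B$ contains all lattice points of $\hat B=\{(x,z):0\le z\le w_B,\ \la u,x\ra\le\psi_u(z)\}$. The slices of $\hat B$ are translates of $s_B(z)\D$, so $\Vol\hat B=3\int s_B^2$. The lattice points at height $k$ span a translate of $(\sum_u\lfloor\psi_u(k)\rfloor)\D$.

\begin{lem}\label{L:equal}
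If $A$ is $\D$ or $\D_3$, $m=4$ and $AAB=AAC=p$, then $\min(ABB,ACC)\ne3$.
\end{lem}
\begin{proof}
Suppose $3=ABB\le ACC$. For $A=\D$ let $F_u$ be the function with $F_u(\alpha u,\beta)=\alpha$ on the half-plane of $u$ and zero on the other two. The three $F_u$ agree modulo integral linear functions, so we write $F$ for any of them. For $A=\D_3$ put $F=0$. After a translation,
\[
\varphi:=h_C-h_B=kF+\sum\varepsilon_\tau\tau,\qquad k\in\Z,\quad\varepsilon_\tau=\mu_\tau(B)-\mu_\tau(C).
\]
We have $[\varphi]_B=1$ and $\sum\varepsilon_\tau^2=[\varphi]_B-[\varphi]_C=5-ACC\le2$.

It is enough to show that $\varphi\ge0$ on $\supp S_{AB}$ after a lattice translation. Then $B\subsetneq C$ by (M1), so $ACC\ge5$ by (M2). So $\varphi=kF$, and $p$ divides $[\varphi]_B=1$, which is absurd.

For $A=\D_3$ we have $\mu_\tau(B)\le1$, and tents with $\mu_\tau(B)=0$ vanish on $\supp S_{AB}$. So $\varphi$ agrees there with a single tent, and we are done.

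For $A=\D$ we have $0\le\tau\le F_u$. Replacing $-\tau$ by $(F_u-\tau)-F_u$, write $\varphi$ as $kF$ plus at most two functions $f$ of the form $\tau$ or $F_u-\tau$. If $[f]_B$ is $0$ or $p$, then $f$ agrees with $0$ or $F_u$ on $\supp S_{AB}$, and we absorb it. If now $k\ge0$, we are done. Otherwise $[\varphi]_B=1$ forces
\[
p=3,\qquad \varphi=f+f'-F,\qquad [f]_B=[f']_B=2,\qquad ACC=3.
\]
By Lemma~\ref{L:simplex}, $B$ and $C$ are unimodular simplices. Having width $3$, they cannot have $A$ as an end slice. So $s_B$ and $s_C$ vanish at both ends, and $\sum r_u=3/2$.

View $f$ and $f'$ as functions of $\sigma$ on the lines $(u,-\sigma)$. A tent is either a \emph{step}, passing linearly between $0$ and $1$ on an interval $[n,n+1]$, or it is at most $F_u/2$ and vanishes at both ends. So each of $f,f'$ is a step or tends to $1$ at both ends. At either end, the limits of $\varphi$ on the three lines add up to the end value of $s_C-s_B$, which is $0$. So $f$ and $f'$ are steps in opposite directions. Thus $\varphi=g-g'$ for increasing steps with $[g]_B=2$ and $[g']_B=1$. If these lie on the same half-plane, then $\varphi$ has constant sign, and we are done.

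Otherwise they belong to normals $u\ne u'$ and intervals $[n,n+1]$, $[n',n'+1]$. Since $h_B+g-g'$ is convex, both $\psi_u$ and $\psi_{u'}$ have an integer slope. Neither is linear, as $[g]_B,[g']_B\notin\{0,3\}$. So $r_u,r_{u'}\in\{\frac12,1\}$, and the slopes lie in $[n,n+1]$ and $[n',n'+1]$. Hence $\psi_u$ and $\psi_{u'}$ increase by $3n+2$ and $3n'+1$. The third function increases by a multiple of $3$ and has $r\le\frac12$, so it is linear, of slope $-n-n'-1$. Let $X$ be the lattice segment of height one with slopes $n+1$, $n'$, $-n-n'-1$. Then \eqref{poly} gives $ABX=1$, a contradiction.
\end{proof}

\subsection{The case $p=2$}
If $A=\D_3$, all $\mu_\tau(B)$ vanish. So $B=2A$, and then $C=2A$.

Let $A=\D$. If $w_C=2$ as well, assume $ABB\le ACC$. Each $\psi_u$ either has integer slopes, in which case we record $r_u$, or is linear with slope in $\Z+\frac12$, in which case we record the letter $h$. Assume $s_0\ge s_2$. Then $s_0,s_2$ and these three symbols determine $B$ up to symmetries of $A$ and shearing; we call them its \emph{type}. The lattice points at height one span $t\D$, where $2t=s_0+s_2+\sum r_u-\#h$, so this number is even. Types $(10;100)$ and $(11;000)$ are $L_{211}$ and $L_{222}$ and give Lawrence triples. Below, $y_1,y_2,y_3$ are the linear forms $-\la u,\cdot\ra$, and $z$ is the height.

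\emph{Suppose $ABB=2$.} By \eqref{tri}, either $B=\hat B$ has volume $2$ and contains $A$, against Lemma~\ref{L:sat}, or $B$ has type $(00;2hh)$. Then $S_{AB}$ consists of four unit masses, and the slacks have linear parts
\[
(x_0,x_1,x_2,x_3)=(2y_3-z,\ y_1+z,\ 2y_2+z,\ y_1-z).
\]
These identify $\Z^3$ with $\{x\in\Z^4:\sum x_j=0,\ \sum jx_j\equiv0\bmod4\}$. Put
\begin{equation}\label{Z4}
P(n,c)=\conv\Bigl\{x\in\Z^4_{\ge0}:\sum x_j=n,\ \sum jx_j\equiv c\bmod 4\Bigr\}.
\end{equation}
Then $A=P(2,0)$, $B=P(2,2)$ and $C=P(m,c)$. For $m=3$, cyclic shifts make all $c$ equivalent. The polytope $P(3,0)\cong K$ contains translates of $A$ and $B$, against (M2). For $m=4$, exchanging $x_1$ and $x_3$ identifies $c=1$ with $c=3$, and we get (N5).

\emph{Suppose $ABB\ge3$ and $w_C\ge3$.} By \eqref{tri}, $s_0+s_2+\sum r_u\le2$, and by \eqref{slack}, $w_Cs_0\le4$. So the type is $(11;0hh)$ or $(10;1hh)$. No form $y_1+kz$ is constant on $C$, since the triple is not thin.

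For $(11;0hh)$, the slacks at $\pm e_3$ add up to $w_C\ge3$, and $y_1$ has mass two. So $y_1$ is constant on $C$, a contradiction.

For $(10;1hh)$ there are five unit masses. The slacks $x_0,\dots,x_4$ have linear parts $z$, $y_1$, $y_1-z$, $2y_2+z$, $2y_3-z$, so $\kappa=x_0-x_1+x_2$ is constant. A point with $x_1\ge1$ gives $\kappa\le2$. Hence a top point of $C$ has slacks $(3,1,0,0,0)$, and $m=4$. The apex of $B$ has slacks $(2,1,0,0,0)$ relative to $B$. So $C$ arises by extending $\hat B$ down to height $-1$, where there is just one lattice point. Then $B\subsetneq C$ and $ACC=2\int s_C=4$, against (M2).

\emph{Suppose $ABB\ge3$ and $w_C=2$.} By \eqref{AF} and Lemma~\ref{L:equal}, $ABB=ACC=m$. So $B=C$ by Lemma~\ref{L:eq}(2). By \eqref{tri} the remaining types are
\begin{align*}
m=3:\quad&(10;1hh),\ (00;30h),\ (00;21h);\\
m=4:\quad&(00;4hh),\ (20;000),\ (20;0hh),\ (11;0hh),\ (10;20h),\ (10;11h),\\
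&(00;400),\ (00;310),\ (00;220),\ (00;211).
\end{align*}
In the first four, $B$ consists of a copy of $A$ and two more lattice points. So every facet of $B$ meets $A$, and $BBB=ABB$, against (M2). In the fifth, $B=2\D_3$, and $A$ can be enlarged to $\D_3$. The other eight are (N6).

\subsection{The case $p=3$}
Here $m=4$, and we show that no triple occurs. By \eqref{AF}, each of the three pairs such as $\{ABB,ACC\}$ is $\{3,3\}$, $\{3,4\}$, $\{3,5\}$ or $\{4,4\}$.

\emph{Suppose no pair is $\{4,4\}$.} Each pair then contains a $3$. By Lemmas~\ref{L:simplex} and~\ref{L:equal}, no member $A$ has $AAB=AAC=3$. So we may assume $AAB=BBC=CCA=3$, with the other three numbers in $\{4,5\}$. All members are unimodular simplices.

If $A=\D_3$, put $d=AAC$. By \eqref{tet}, at most five tents have $\mu_\tau(B)=1$, and their values $\mu_\tau(C)$ add up to $3d-4$. As $\mu^2\ge3\mu-2$ for integers, $3=ACC\le d^2-9d+22=2$, which is false.

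If $A=\D$, then $s_0=s_3=0$ as before, so $\sum r_u\ge2$. As $w_C\ge4$, the inequality in \eqref{tri} is an equality. By \eqref{poly}, $s_C$ then vanishes at both ends, and each $\psi^C_u$ is linear with the middle slope of $\psi_u$. So $s_C=0$, which is impossible.

\emph{Suppose $ABB=ACC=4$}, after relabeling. Then $B=C$ by Lemma~\ref{L:eq}(2). By Lemma~\ref{L:simplex}, $BBB\ne3$. So $AAB=3$, $A$ is a unimodular simplex, and $\Vol B\in\{4,5\}$. Let $n$ be the number of lattice translates of $A$ in $B$. If $A+X$ fitted in $B$ for a segment $X$, then $4\ge AAB+ABX\ge5$. So $n\le1$. If $n=1$, then $\Vol B=5$ by (M2).

Let $A=\D_3$. We may assume that $B\subseteq3\D_3$ touches all four facets, and we regard its $N$ lattice points as cubic monomials $x_0^{y_0}\cdots x_3^{y_3}$. By \eqref{tet}, $\min_B(y_i+y_j)\le1$. So the skeleton imposes on $B$ only the inequalities $y_i\ge0$ and some of the form $ky_i+y_j\ge k$. If $y$ is an interior lattice point of $2B$, then $y-(1,1,1,1)$ satisfies all of these, and by (M1) it gives a translate of $A$ in $B$. So $2B$ has at most $n$ interior lattice points, while $B$ has none. Ehrhart reciprocity gives $\Vol B\le N-3+n$.

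Now restrict the monomials to the plane $\sum x_i=0$ in $\mathbb P^3$. The only possible base points are $x_i=x_j=0$, and there some monomial has order at most one. By Bertini's theorem a general member is a smooth cubic. On it the system has moving degree $ABB=4$ \cite{Ber75}, so by Riemann--Roch it spans at most four dimensions. It therefore spans at most five on the plane. The kernel of the restriction consists of the multiples of $\sum x_i$ supported in $B$, and has dimension $n$. So $N\le5+n$ and $\Vol B\le2+2n$. This is impossible for both $n=0$ and $n=1$.

Finally let $A=\D$. By \eqref{tri} we may assume $s_3=0$ and $s_0\le1$, and we have $s_0+2s_1+2s_2=4$.

If $s_0=1$, then $n=1$, and concavity gives $\frac56\le s_1\le1$. So $\Vol\hat B=3s_1^2-\frac72s_1+\frac{11}2\le5$, with equality only for $s_1=1$. Hence $s_1=1$ and $B=\hat B$ has a vertex at height one. That slice is a second copy of $A$, a contradiction.

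If $s_0=0$ and $n=1$, say with $A$ at height one, then $1\le s_1\le\frac43$. The fractional parts of the $\psi_u(1)$ lie in $\{0,\frac13,\frac12,\frac23\}$ and add up to $s_1-1$, so $s_1\in\{1,\frac43\}$. For $s_1=1$ we get $\Vol\hat B=5$, so $B=\hat B$ has a second copy of $A$ at height two. For $s_1=\frac43$ all $\psi_u$ are linear on $[1,3]$, so $B$ has no vertex at height two. Then every facet meets $A$, and $\Vol B=ABB=4$. Both are contradictions.

If $n=0$, then $B=\conv(v_0,v_1,v_2,v_3)$ with $v_k$ at height $k$. Put $a=3v_1-2v_0-v_3$ and $b=3v_2-v_0-2v_3$, and let $Z=\conv(0,a,b,\frac23(a+b))\subset\R^2$. This quadrilateral has area $\frac43|\det(a,b)|=4\Vol B\ge16$. Let $\delta_k$ be the height of $\psi_u(k)$ above the chord of $\psi_u$. Then
\[
r_u=\delta_1+\delta_2,\qquad 3\delta_1\ge\la u,a\ra,\qquad 3\delta_2\ge\la u,b\ra,\qquad \tfrac12\delta_1\le\delta_2\le2\delta_1.
\]
So $h_Z(u)\le2r_u$ and $V(\D,Z)\le4$. As $Z$ is not a triangle, this contradicts \eqref{AF}. Proposition~\ref{P:rest} is proved. \qed

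\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{T:main}]
A reducible triple of positive mixed volume contains a segment or two members in parallel planes. The product formula \cite[Theorem 5.3.1]{Sch14} gives (1) or (2), and also their converse. An irreducible triple lies in a maximal one, which is listed by Propositions~\ref{P:thin}, \ref{P:law} and~\ref{P:rest}. The listed triples have mixed volume $m$ by the formulas that produced them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:count}]
It remains to show that the listed triples are maximal and inequivalent. A member cannot be enlarged exactly when it satisfies (M1).

In (N1), (N3) and (N4) each member is cut out by the support of the mixed area measure of the other two. The same holds in (N2) unless $n_0=0$. In that case two members equal $L_{a00}$, and a new column in the third would need $2a\le m$, which fails.

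In (N5) and (N6) the member $C$ satisfies (M1) by construction, and $BCC\ge6$. For (N6) this is the volume of $B$. For (N5) it follows from $C\supseteq A+P(2,c)$, which gives $BCC\ge4+2$. If $A\subseteq A'$ and $A'BC=4$, then \eqref{AF} gives $AA'B=A'A'B=2$. In (N5) this means $A'\subseteq P(2,0)=A$, and $B$ is treated in the same way. In (N6), a polygon $A'$ must have area one. A three-dimensional $A'$ must be $\D_3$ by \eqref{AF}, and then $B\subseteq2A'$ would have type $(20;000)$.

In (W1)--(W6), both $C_0+wB_1$ and $C_w+wB_0$ have $A$-hull $Q$. So $S_{AB}$ and $S_{AC}$ have the same support outside $\pm e_3$. The slices of $B$ and $C$ are $A$-hulls, so neither can grow within its range of heights. Growth beyond that range requires an end slice of the other to be a point. But $B_0$ and $C_0$ are never points. If $B_1$ is a point, then $(w+1)B_0$ does not fit in $Q$. If $C_w$ is a point, then so is $B_1$, and the lateral inequalities already close $B$ off. So $B$ and $C$ cannot be enlarged.

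Since $Q_0=Q$, the polygon $A$ cannot grow in its plane. To grow upwards it needs $V(B_1,C_w)=0$ and $V(B_0,C_0)\le m$, by \eqref{slack}. This never holds in (W2) or (W6). The other families are exact, so $\supp S_{BC}$ contains $(u,h_{B_0}(u)-h_{B_1}(u))$ for every edge normal $u$ of $Q$. A new point at height $k\ge1$ would then make $kB_0$ fit in $A+kB_1$. But in each listed triple with $V(B_1,C_w)=0$, the slice $B_0$ is wider than $A+B_1$ in direction $e_1$. Growth downwards needs $V(B_0,C_0)=0$. This occurs only for the entry $(20,02)$ of (W3), which is symmetric.

For a listed thin triple, the choice made in Section~\ref{S:thin} returns the listed $A$, up to a symmetry of the triple. So it recovers $Q$, $w$ and the slices, and we listed these once per orbit. In (N1)--(N4), the smallest member and the three volumes distinguish the triples. In (N5) the polytope $C$ has $10$, $8$ or $9$ lattice points, and in (N6) the types differ. The counts are in the table below.
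\end{proof}

\appendix

\section{The list for dimension 3}\label{A}

Unless stated otherwise, $m=4$.
\begin{itemize}
\item[(N1)] $(\alpha P,\beta P,\gamma P)$ with $\dim P=3$ and positive integers $\alpha\le\beta\le\gamma$, for $m=\alpha\beta\gamma\Vol P$.
\item[(N2)] $(L_{ab0}+\alpha I,L_{ab0}+\beta I,L_{ab0}+\gamma I)$, where $(ab;\alpha\beta\gamma)$ is

$m=3$: $(10;011)$, $(11;001)$, $(20;001)$;

$m=4$: $(00;022)$, $(00;112)$, $(10;012)$, $(11;002)$, $(11;011)$, $(20;011)$, $(21;001)$, $(30;001)$.
\item[(N3)] $(E,E,E+[0,e_1+e_3])$.
\item[(N4)] $(\square,I+X,J+X)$ with $X=[0,(1,1,2)]$.
\item[(N5)] $(P(2,0),P(2,2),P(4,c))$ for $c=0,1,2$; see \eqref{Z4}.
\item[(N6)] $(\D,B,B)$, where $B$ is $\conv(2\D,(1,0,2))$, or $\D+[0,(1,0,2)]$,

or $\conv(\D*\D,v)$ with $v=(2,0,2),(1,1,2)$,

or $\conv(2\D,-e_3,v)$ with $v=(0,0,1),(1,0,1),(2,0,1),(1,1,1)$.
\item[(W1)] $(\D,\ b_0\D*b_1\D,\ (m-wb_1)\D*_w(m-wb_0)\D)$, where $b_0b_1w$ is

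$m=2$: $111$, $201$;\qquad $m=3$: $111$, $112$, $201$, $211$, $301$;

$m=4$: $111$, $112$, $113$, $202$, $211$, $221$, $301$, $311$, $401$.
\item[(W2)] $(T_{20},\ X_{b_0}*X_{b_1},\ X_{4-b_1}*X_{4-b_0})$ with $b_0b_1=21,22,30,40$. Here $X_0,\dots,X_4$ are $0$, $I$, $T_{20}$, $T_{31}$, $2T_{20}$.
\item[(W3)] $(\square,\ B_0*B_1,\ (2\square\ominus wB_1)*_w(2\square\ominus wB_0))$. Writing $ij$ for $iI+jJ$, either $w=2$ and $(B_0,B_1)=(10,10)$, or $w=1$ and $(B_0,B_1)$ is one of

$(20,00)$, $(21,00)$, $(22,00)$, $(10,10)$, $(10,01)$, $(11,10)$, $(20,10)$,

$(20,01)$, $(21,10)$, $(21,01)$, $(11,11)$, $(20,11)$, $(20,20)$, $(20,02)$.
\item[(W4)] $(T_{a_0a_1},\ b_0I*b_1I,\ T_{m-a_1-b_1,\,m-a_0-b_1}*T_{m-a_1-b_0,\,m-a_0-b_0})$. Either $a_0=a_1=1$, $4\ge m>b_0\ge b_1\ge0$ and $b_0+b_1\ge2$; or $m=4$, $a_0=b_0=2$ and $1\le a_1\le b_1\le2$.
\item[(W5)] $(T_{a_0a_1},\ T_{m-a_1-\gamma,\,m-a_0-\gamma}*0,\ T_{m-a_1,\,m-a_0}*\gamma I)$, where $(a_0a_1;\gamma)$ is

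$m=3$: $(11;0)$, $(20;0)$;\qquad $m=4$: $(11;0)$, $(11;1)$, $(21;0)$, $(30;0)$.
\item[(W6)] With $I'=I+e_2$, $J'=J+e_1$ and the polygons of Appendix~\ref{B}:

$(2\D,\D*\D,\D*\D)$, $(G_1,D*D,D'*D')$, $(G_1,D*I,I'*D')$,

$(G_1,I*J,J'*I')$, $(G_2,I*J,J'*I)$, $(G_3,I*D,D*J)$.
\end{itemize}
\begin{center}
\begin{tabular}{c|cccccc|cccccc|c}
$m$&N1&N2&N3&N4&N5&N6&W1&W2&W3&W4&W5&W6&total\\ \hline
1&1&&&&&&&&&&&&1\\
2&4&&&&&&2&&&1&&&7\\
3&7&3&&&&&5&&&4&2&&21\\
4&22&8&1&1&3&8&9&4&15&11&4&6&92
\end{tabular}
\end{center}
The triples of three-dimensional polytopes are (N1)--(N3), except for $(00;022)$ in (N2).

\section{The list for dimension 2}\label{B}

Put $D=[0,e_1+e_2]$ and $D'=[e_1,e_2]$. The polygons of area at most $4$ are the $T_{ab}$ with $a\ge b$ and $a+b\le4$, and five of lattice width two \cite{EG16}:
\[
2\D,\quad G,\quad G_1=D+D',\quad G_2=\conv(0,2e_1,e_1+2e_2),\quad G_3=\conv(0,e_1,e_2,2e_1+2e_2).
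\]
The maximal pairs of polygons of mixed area $m\le4$ are
\begin{itemize}
\item $(P,kP)$ with $k\area P=m$;
\item $(T_{ab},T_{ab}+\kappa I)$ with $m=a+b+\kappa$ and $(ab;\kappa)=(11;1),(20;1),(11;2),(21;1),(30;1)$.
\end{itemize}
This is due to Esterov and Gusev \cite{EG16}; we recall their argument. Let $(A,Q)$ be maximal with $\area A\le\area Q$. By \eqref{AF}, either $Q=A$ or $\area A<m$. If $A=T_{ab}$, then $Q$ is spanned by the lattice points with $0\le y\le h$ and $0\le x\le m-bh-(a-b)y$, where $ah\le m$. For $h=1$ this is $A+\kappa I$, which can be enlarged if $b=0$ and $\kappa\ge a$. For $h\ge2$ it is a dilate of $A$, or $\square+(h-1)J$, or we have $(T_{21},2\D)$, which is not maximal. If $A=G$, then $Q$ is $\conv(G,(1,1))$ up to symmetry. This has area $4$, so the pair is not maximal.

\end{document}
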